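\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\var}{\textnormal{-var}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Branched and geometric rough paths: a short proof]
{A short proof of the isomorphism between branched and geometric rough paths}
\author{Claude}
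\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boedihardjo--Chevyrev which identifies
branched $p$-rough paths with weakly geometric rough paths of mixed regularity.
The hard part of that theorem is the freeness of the Grossman--Larson algebra,
due to Foissy and Chapoton. We prove freeness directly from the definition of the
product: counting the nodes of a forest level by level shows that one matrix of
structure constants is unitriangular.

The argument produces an explicit set of forests which freely generate the
algebra, even over the integers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To solve a controlled differential equation
\[
\mathrm{d}Y_t=\sum_{i=1}^d f_i(Y_t)\,\mathrm{d}X^i_t
\]
when $X$ has only finite $p$-variation, one prescribes finitely many iterated
integrals of $X$ along with the path. In the geometric rough paths of
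Lyons~\cite{Lyons98}, these integrals are indexed by words and obey integration
by parts. In the branched rough paths of Gubinelli~\cite{Gub10}, they are indexed
by rooted forests and need not obey it. It\^o integration is the standard example.

The second theory can nevertheless be expressed in terms of the first.
Lejay--Victoir~\cite{LV06} showed this for $2<p<3$, and
Hairer--Kelly~\cite{HK15} for every $p$ at the cost of a non-unique enlargement
of the path. Boedihardjo--Chevyrev~\cite[Thm.~4.3]{BC19} then proved that a linear
change of coordinates is enough. It turns branched $p$-rough paths into weakly
geometric rough paths whose components have different regularities, it is
bi-Lipschitz, and it respects signatures.

The change of coordinates exists because the Grossman--Larson (GL) algebra is
freely generated by a set of trees. This is where the difficulty lies, and
in~\cite{BC19} it is quoted from Foissy~\cite{Foi02} and Chapoton~\cite{Cha10}.
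The later construction of Bellingeri--Ferrucci--Tapia~\cite{BFT23} also starts
from Foissy's theorem.

Several proofs of freeness are known. Chapoton computes a Lie algebra homology
with a spectral sequence. Bergeron--Livernet~\cite{BL10} establish a triangularity
property for Lyndon brackets of trees with distinct labels. Dotsenko~\cite{Dot13}
uses Gr\"obner bases and Koszul duality for operads. The most elementary proof we
know of is Foissy's, which takes place in the dual Connes--Kreimer algebra. It
uses the natural growth operator of Broadhurst--Kreimer~\cite{BK00}, which
averages the graftings of one forest onto each node of another. One computes the
coproduct of a growth onto a primitive element, iterates to obtain a map defined
on tensors of primitive elements, proves that this map is injective and
surjective, and dualises.

The contribution of this article is a more direct proof of freeness, and with it
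a short and complete proof of the isomorphism, see Theorem~\ref{thm:main}. Mark
one deepest node in every non-empty forest $\beta$, and let $\sigma\circ\beta$ be
the result of grafting all of $\sigma$ onto that node. A sieve singles out the
forests which are \emph{prime} for this operation. We show that the matrix
\[
\gen{\sigma\star\alpha,\;\eta\circ\beta}\;,\qquad
\sigma,\eta\text{ forests},\quad \alpha,\beta\text{ primes},
\]
is unitriangular, where $\star$ is the GL product. It follows at once that the
primes are free generators. The whole argument is Lemma~\ref{lem:key} and
Proposition~\ref{prop:primes}, each proved in a few lines. It needs no primitive
elements, coproduct identities, duality or Lie theory. It also needs no division,
so it applies over any commutative ring, whereas \cite{Foi02,Cha10,Dot13} work in
characteristic zero.

\begin{remark}
The forest $\sigma\circ\beta$ is one term of the natural growth used by Foissy,
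whose proof is the closest to ours. Grafting onto a distinguished leaf is familiar
for planar trees~\cite{LR02}, and triangularity and prime elements are used, in
other forms, in~\cite{BL10,Dot13}. What we have not found elsewhere is the use of
a \emph{deepest} node and the resulting Lemma~\ref{lem:key}. The exchange of
generators in Section~\ref{subsec:trees} is a standard dimension count. The
passage from freeness to rough paths in Section~\ref{sec:iso} follows~\cite{BC19};
we write it out in full and assume no result from that paper.
\end{remark}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:free} contains the
proof of freeness. Section~\ref{sec:Pi} describes the geometric rough paths which
appear in the isomorphism, and Section~\ref{sec:iso} states and proves it. In
Section~\ref{sec:example} we work out the generators needed for $p<4$.

\section{Preliminaries}\label{sec:prelim}

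\subsection{Notation}

Fix an integer $d\geq1$ and a real number $p\geq 1$, and put $N=\floor p$.
A \emph{forest} is a finite disjoint union of non-planar rooted trees with nodes
labelled in $\{1,\ldots,d\}$, taken up to isomorphism. We write $\1$ for the empty
forest, $|\sigma|$ for the number of nodes of $\sigma$, and $\sigma\eta$ for a
disjoint union. The tree with a single node labelled $i$ is $\bullet_i$, and
$[\sigma]_i$ is the tree obtained by joining the roots of $\sigma$ to a new root
labelled $i$.

Let $\HH^{(n)}$ be the Euclidean space which has the forests with $n$ nodes as an
orthonormal basis, and set
\[
\HH=\bigoplus_{n\geq0}\HH^{(n)}\;,\qquad
\HH^*=\prod_{n\geq0}\HH^{(n)}\;,\qquad
\HH^N=\HH^*\Big/\prod_{n>N}\HH^{(n)}\;.
\]
The projections onto $\HH^{(n)}$ and $\HH^N$ are denoted by $\pi^n$ and $\rho^N$.

For a real vector space $B$, the tensor Hopf algebra $T(B)$ has product
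$\dot\otimes$, and its coproduct $\Delta$ is the algebra morphism for which every
$x\in B$ is \emph{primitive}, meaning $\Delta x=x\otimes\1+\1\otimes x$. In
Section~\ref{sec:iso} we use Friedrichs' criterion~\cite[Thm.~1.4]{Reu93}: an
element of $T(B)$ is primitive if and only if it lies in the Lie subalgebra
generated by $B$.

\subsection{The GL algebra and branched rough paths}

For a set $A$ of nodes of a forest $\zeta$, let $\zeta|_A$ be the forest formed by
these nodes and the edges between them. Its roots are the nodes with no parent in
$A$. We call $A$ a \emph{trunk} if it contains all ancestors of its elements. The
GL product and coproduct are given on forests by
\begin{gather}
\gen{\sigma\star\alpha,\zeta}
=\#\{\text{trunks $A$ of $\zeta$}:\ \zeta|_A=\alpha,\ \zeta|_{A^c}=\sigma\}\;,
\label{eq:product}\\
\delta\zeta=\sum_{(\sigma,\eta)\,:\,\sigma\eta=\zeta}\sigma\otimes\eta\;.
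\label{eq:coproduct}
\end{gather}
They make $\HH$ a graded Hopf algebra with unit $\1$, namely the graded dual of
the Connes--Kreimer algebra~\cite{CK98}. This is the normalisation
of~\cite{BC19}; that of~\cite{GL89} differs by a rescaling of each
forest~\cite{Hof03}. Both operations extend degree by degree to $\HH^*$, and
$\HH^N$ is a quotient algebra. The Butcher group and its truncation are
\[
\GG^*=\{g\in\HH^*:\delta g=g\otimes g,\ g\neq0\}\;,\qquad \GG^N=\rho^N\GG^*\;.
\]

Let $\triangle=\{(s,t):0\leq s\leq t\leq1\}$. A map $X$ from $\triangle$ to an
algebra is \emph{multiplicative} if $X_{s,u}X_{u,t}=X_{s,t}$ whenever
$s\leq u\leq t$. A \emph{control} is a continuous map
$\omega:\triangle\to[0,\infty)$ with $\omega(s,u)+\omega(u,t)\leq\omega(s,t)$ for
all such $s,u,t$.

\begin{definition}\label{def:branched}
A continuous multiplicative map $X:\triangle\to\GG^N$ is a \emph{branched
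$p$-rough path} if, for some control $\omega$,
\begin{equation}\label{eq:branched bound}
|\pi^nX_{s,t}|\leq\omega(s,t)^{n/p}\;,\qquad (s,t)\in\triangle\;,
\end{equation}
holds for $n=1,\ldots,N$. An \emph{extension} of $X$ is a multiplicative map
$Z:\triangle\to\HH^*$ with $\rho^NZ=X$ which satisfies the same bound for every
$n\geq1$, with a control that may depend on $n$.
\end{definition}

Every branched $p$-rough path has exactly one extension~\cite{Gub10}, denoted by
$S(X)$. The element $S(X)_{0,1}$ is its signature.

\section{Freeness of the GL algebra}\label{sec:free}

\subsection{Prime forests}

The \emph{depth} of a node is $1$ for a root, $2$ for a child of a root, and so
on. The \emph{profile} of a forest $\sigma$ is the sequence
\[
\prof(\sigma)=(n_1(\sigma),n_2(\sigma),\ldots)\;,
\]
where $n_j(\sigma)$ counts the nodes of depth $j$. We order profiles
lexicographically.

In each non-empty forest $\beta$, choose once and for all a node of maximal depth,
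and call it the \emph{tip}. Any choice will do. Let $\sigma\circ\beta$ be the
forest obtained by making every root of $\sigma$ a child of the tip of $\beta$; in
particular $\1\circ\beta=\beta$. The point of using a deepest node is that every
node coming from $\sigma$ is then deeper than every node coming from $\beta$.

\begin{definition}\label{def:prime}
By recursion on the number of nodes, declare a non-empty forest to be \emph{prime}
unless it equals $\sigma\circ\beta$ for some forest $\sigma\neq\1$ and some prime
$\beta$.
\end{definition}

By definition, every non-empty forest has the form $\eta\circ\beta$ with $\beta$
prime and $\eta$ possibly empty.

\begin{lemma}\label{lem:key}
Let $\sigma,\eta$ be forests and let $\alpha,\beta$ be primes with
$\prof(\alpha)\geq\prof(\beta)$. Then
\[
\gen{\sigma\star\alpha,\;\eta\circ\beta}=
\begin{cases}
1&\text{if }(\sigma,\alpha)=(\eta,\beta)\;,\\
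0&\text{otherwise}\;.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\zeta=\eta\circ\beta$ and let $h$ be the depth of the tip of $\beta$. The set
$L$ of nodes of $\zeta$ of depth at most $h$ is exactly the copy of $\beta$.
Consider a trunk $A$ of $\zeta$ with $\zeta|_A=\alpha$. Its nodes have the same
depth in $\zeta|_A$ as in $\zeta$, so $n_j(\alpha)\leq n_j(\beta)$ for all
$j\leq h$. If $A$ missed a node of $L$, one of these inequalities would be strict,
giving $\prof(\alpha)<\prof(\beta)$. Hence $A\supseteq L$, and so
$\alpha=\eta'\circ\beta$ with $\eta'=\zeta|_{A\setminus L}$. Since $\alpha$ and
$\beta$ are prime, $\eta'$ is empty. Thus $L$ is the only trunk which can be
counted in~\eqref{eq:product}, and it is counted precisely when $\alpha=\beta$ and
$\sigma=\eta$.
\end{proof}

\begin{proposition}\label{prop:primes}
The products $\alpha_1\star\ldots\star\alpha_m$, indexed by finite sequences of
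primes with $m\geq0$, form a basis of $\HH$.
\end{proposition}

\begin{proof}
Fix $n\geq1$. List the pairs $(\sigma,\alpha)$, where $\sigma$ is a forest,
$\alpha$ is prime and $|\sigma|+|\alpha|=n$, so that $\prof(\alpha)$ is
non-decreasing. By Lemma~\ref{lem:key}, the square matrix
$\gen{\sigma\star\alpha,\eta\circ\beta}$ indexed by these pairs is upper triangular
with ones on the diagonal. The elements $\sigma\star\alpha$ are therefore linearly
independent. There are at least $\dim\HH^{(n)}$ of them, because every forest with
$n$ nodes is some $\eta\circ\beta$. So they form a basis of $\HH^{(n)}$, that is,
\begin{equation}\label{eq:decomposition}
\bigoplus_{\alpha\text{ prime},\ |\alpha|\leq n}\HH^{(n-|\alpha|)}
\longrightarrow\HH^{(n)}\;,\qquad
(x_\alpha)\longmapsto\sum_\alpha x_\alpha\star\alpha\;,
\end{equation}
is a linear bijection. The claim follows by induction on $n$.
\end{proof}

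\begin{remark}
The matrix in the proof has distinct columns, so each forest with $n$ nodes occurs
exactly once as $\eta\circ\beta$. It is thus the matrix of the
map~\eqref{eq:decomposition} in the forest bases. Its entries are integers and its
determinant is $1$. Hence Proposition~\ref{prop:primes} holds for the
product~\eqref{eq:product} over any commutative ring.
\end{remark}

\subsection{Trees as generators}\label{subsec:trees}

To match the coproducts we need primitive generators, so we exchange the primes
for trees. Given homogeneous elements $\tau_1,\tau_2,\ldots$ of $\HH$ of degrees
$|\tau_1|,|\tau_2|,\ldots$, and a word $R=(r_1,\ldots,r_m)$ in the positive
integers, we write
\[
\tau_R=\tau_{r_1}\star\ldots\star\tau_{r_m}\;,\qquad
e_R=\tau_{r_1}\dot\otimes\ldots\dot\otimes\tau_{r_m}\;,\qquad
\|R\|=\sum_{i=1}^m|\tau_{r_i}|\;.
\]
The empty word is allowed and gives $\tau_R=e_R=\1$.

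\begin{theorem}[Foissy, Chapoton]\label{thm:free}
There are trees $\tau_1,\tau_2,\ldots$ of non-decreasing size such that the family
$(\tau_R)$ is a basis of $\HH$. With $B=\spn(\tau_1,\tau_2,\ldots)$, the linear map
$\tau_R\mapsto e_R$ is an isomorphism of Hopf algebras $\HH\to T(B)$.
\end{theorem}

\begin{proof}
For $n\geq1$, let $Q_n$ be the quotient of $\HH^{(n)}$ by the span of the products
$\sigma\star\eta$ with $\sigma,\eta\neq\1$ and $|\sigma|+|\eta|=n$. By
Proposition~\ref{prop:primes}, the primes with $n$ nodes give a basis of $Q_n$.

The trees with $n$ nodes span $Q_n$. Indeed, by~\eqref{eq:product}, each forest
occurring in $\sigma\star\eta$ arises from the disjoint union $\sigma\eta$ by
attaching some roots of $\sigma$ to nodes of $\eta$. Thus
\[
\sigma\star\eta=c\,\sigma\eta
+(\text{a combination of forests with fewer components})\;,\qquad c\geq1\;,
\]
and we conclude by induction on the number of components.

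For each $n$, choose any trees which give a basis of $Q_n$, and list all of them by
size as $\tau_1,\tau_2,\ldots$. By induction on $n$, the $\tau_R$ with $\|R\|=n$
span $\HH^{(n)}$. There are as many chosen trees as primes of each size. Hence the
number of words with $\|R\|=n$ equals the number of sequences of primes of total
size $n$, which is $\dim\HH^{(n)}$. So these $\tau_R$ form a basis of $\HH^{(n)}$,
and $\tau_R\mapsto e_R$ is an algebra isomorphism.

Trees are primitive by~\eqref{eq:coproduct}. The two coproducts therefore agree on
generators, and hence everywhere, as both are algebra morphisms. The counit and
antipode are determined by the product and coproduct.
\end{proof}

\section{Weakly geometric \texorpdfstring{$\Pi$}{Pi}-rough paths}\label{sec:Pi}

From now on, let $\tau_1,\tau_2,\ldots$ be \emph{any} sequence of homogeneous
linear combinations of trees, of non-decreasing degree, such that $(\tau_R)$ is a
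basis of $\HH$. Theorem~\ref{thm:free} provides such a sequence, and the last
paragraph of its proof shows that every such sequence identifies $\HH$ with $T(B)$
as a Hopf algebra.

Let $k$ be the number of indices $j$ with $|\tau_j|\leq p$, and put
\[
B_k=\spn(\tau_1,\ldots,\tau_k)\;,\qquad p_j=p/|\tau_j|\;,\qquad
\Pi=(p_1,\ldots,p_k)\;.
\]
We recall the $\Pi$-rough paths of Gyurk\'o~\cite{Gyu16} in the case where the line
$\R\tau_j$ carries the exponent $p_j$. A word $R=(r_1,\ldots,r_m)$ in the letters
$1,\ldots,k$ has degree
\[
\deg_\Pi(R)=\sum_{i=1}^m\frac1{p_{r_i}}=\frac{\|R\|}p\;.
\]
Let $T((B_k))$ be the algebra of formal series $x=\sum_Rx^Re_R$ over such words.
Discarding all words with $\deg_\Pi(R)>1$ gives the quotient algebra
$T^{(\Pi,1)}(B_k)$. In this quotient, let $G^{(\Pi,1)}(B_k)$ be the image under
$\exp$ of the Lie subalgebra generated by $B_k$.

\begin{definition}\label{def:Pi}
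A continuous multiplicative map $\bar X:\triangle\to G^{(\Pi,1)}(B_k)$ is a
\emph{weakly geometric $\Pi$-rough path} if, for some control $\omega$,
\begin{equation}\label{eq:Pi bound}
|\bar X^R_{s,t}|\leq\omega(s,t)^{\deg_\Pi(R)}\;,\qquad(s,t)\in\triangle\;,
\end{equation}
holds whenever $0<\deg_\Pi(R)\leq1$.
\end{definition}

Lyons' extension theorem, in the form~\cite[Thm.~2.6]{Gyu16}, states that such a
path is the truncation of a unique multiplicative map
$S(\bar X):\triangle\to T((B_k))$ which satisfies~\eqref{eq:Pi bound} for every
non-empty word $R$, up to a constant depending on $R$. We need this only as the
definition of $S(\bar X)$.

For $q\geq1$ and a map $F$ from $\triangle$ to a normed space, set
\[
\|F\|_q=\sup_{\PP}\Big(\sum_{[s,t]\in\PP}|F_{s,t}|^q\Big)^{1/q}\;,
\]
where $\PP$ runs over the finite partitions of $[0,1]$. The inhomogeneous distances
between maps into $\HH^N$ and between maps into $T^{(\Pi,1)}(B_k)$ are
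\begin{align*}
\rho_{p\var}(X,Y)&=\max_{1\leq n\leq N}\|\pi^n(X-Y)\|_{p/n}\;,\\
\rho_{\Pi\var}(\bar X,\bar Y)&=\max_{0<\deg_\Pi(R)\leq1}
\|\bar X^R-\bar Y^R\|_{1/\deg_\Pi(R)}\;.
\end{align*}
Here each $e_R$ has been given norm one. Other norms on these lines only change the
constants below.

\section{Branched rough paths as geometric \texorpdfstring{$\Pi$}{Pi}-rough paths}
\label{sec:iso}

A word with $\|R\|\leq N$ uses only the letters $1,\ldots,k$, and the conditions
$\|R\|\leq N$ and $\deg_\Pi(R)\leq1$ are equivalent. These words therefore index
both a basis $(\tau_R)$ of $\HH^N$ and a basis $(e_R)$ of $T^{(\Pi,1)}(B_k)$. In
both bases, the product is concatenation of words, set to zero when $\|R\|$ exceeds
$N$. We thus have an algebra isomorphism
\[
\Psi:\HH^N\to T^{(\Pi,1)}(B_k)\;,\qquad\Psi(\tau_R)=e_R\;.
\]
In the same way, $\HH^*$ is the algebra of all formal series in the $\tau_R$, and
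$\imath(\sum_Rx^Re_R)=\sum_Rx^R\tau_R$ defines an injective algebra morphism
$\imath:T((B_k))\to\HH^*$.

\begin{theorem}[Boedihardjo--Chevyrev]\label{thm:main}
For maps $X,Y:\triangle\to\HH^N$, write $\bar X=\Psi(X)$ and $\bar Y=\Psi(Y)$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:a} Multiplicativity of $X$ is equivalent to that of $\bar X$.
\item\label{item:b} One has $\Psi(\GG^N)=G^{(\Pi,1)}(B_k)$. Thus $X$ is
$\GG^N$-valued exactly when $\bar X$ is $G^{(\Pi,1)}(B_k)$-valued.
\item\label{item:c} For a constant $C>0$ which does not depend on $X$ or $Y$,
\[
C^{-1}\rho_{\Pi\var}(\bar X,\bar Y)\leq\rho_{p\var}(X,Y)
\leq C\rho_{\Pi\var}(\bar X,\bar Y)\;.
\]
Moreover, $X$ is a branched $p$-rough path exactly when $\bar X$ is a weakly
geometric $\Pi$-rough path.
\item\label{item:d} In that case, $S(X)=\imath S(\bar X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~\ref{item:a} holds because $\Psi$ is an algebra isomorphism.

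For~\ref{item:b}, every element of $\GG^*$ has constant term $\1$, so it has the
form $g=\exp x$ with $\pi^0x=0$. For any series of this form,
\[
\delta g=\exp(\delta x)\;,\qquad g\otimes g=\exp(x\otimes\1+\1\otimes x)\;.
\]
Thus $g\in\GG^*$ if and only if every $\pi^nx$ is primitive. By Friedrichs'
criterion in $\HH\simeq T(B)$, this means that every $\pi^nx$ is a Lie polynomial
in the $\tau_j$. Truncating, we find that $\GG^N$ is the exponential of the Lie
subalgebra of $\HH^N$ generated by $\tau_1,\ldots,\tau_k$. Since $\Psi$ preserves
brackets and exponentials, it maps this set onto $G^{(\Pi,1)}(B_k)$.

For~\ref{item:c}, the numbers $\Psi(x)^R$ with $\|R\|=n$ are the coordinates of
$\pi^nx$ in a basis of the finite-dimensional space $\HH^{(n)}$. So there is $c>0$
such that
\begin{equation}\label{eq:norms}
c^{-1}\max_{\|R\|=n}|\Psi(x)^R|\leq|\pi^nx|\leq c\sum_{\|R\|=n}|\Psi(x)^R|
\end{equation}
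for all $x\in\HH^N$ and $1\leq n\leq N$. Apply this to $x=X_{s,t}-Y_{s,t}$, take the
$\ell^{p/n}$ norm along a partition, and use Minkowski's inequality on the right.
Since $1/\deg_\Pi(R)=p/n$, this compares the two distances. Applied to $x=X_{s,t}$,
the estimate~\eqref{eq:norms} shows that the bounds~\eqref{eq:branched bound}
and~\eqref{eq:Pi bound} imply each other after multiplying $\omega$ by a constant.
The second assertion now follows from~\ref{item:a}, \ref{item:b} and the continuity
of $\Psi$ and $\Psi^{-1}$.

For~\ref{item:d}, the map $Z=\imath S(\bar X)$ is multiplicative and satisfies
$\rho^NZ=X$. Each $\pi^nZ_{s,t}$ is a finite sum of terms
$S(\bar X)^R_{s,t}\tau_R$ with $\deg_\Pi(R)=n/p$, so it is bounded by a constant
times $\omega(s,t)^{n/p}$. Hence $Z$ is an extension of $X$.

It is the only one, by the usual argument of~\cite{Lyons98}. Suppose that an
extension $Z'$ agrees with $Z$ in all degrees below some $n>N$, and put
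$D=\pi^n(Z-Z')$. Multiplicativity gives $D_{s,t}=D_{s,u}+D_{u,t}$, and
$|D_{s,t}|\leq\tilde\omega(s,t)^{n/p}$ for some control $\tilde\omega$. For every
partition $\PP$ of $[s,t]$ we obtain
\[
|D_{s,t}|\leq\tilde\omega(s,t)\max_{[u,v]\in\PP}\tilde\omega(u,v)^{n/p-1}\;.
\]
As $n>p$, the right-hand side tends to zero with the mesh of $\PP$. Thus $D=0$, and
$Z'=Z$ by induction on $n$.
\end{proof}

\begin{remark}
As in~\cite{BC19}, the map $\Psi$ depends on the choice of generators. A version
which is functorial in the underlying space $\R^d$ is constructed in~\cite{BFT23}.
That refinement is not part of Theorem~\ref{thm:main}, and we do not address it.
\end{remark}

\section{Example: generators up to level three}\label{sec:example}

For $d=1$ and $n=3$, the matrix in the proof of Proposition~\ref{prop:primes} is
\[
\begin{array}{c|cccc}
 &[[\bullet]]&[{\bullet}{\bullet}]&[\bullet]{\bullet}&{\bullet}{\bullet}{\bullet}\\
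\hline
{[\bullet]}\star{\bullet}&1&0&1&0\\
({\bullet}{\bullet})\star{\bullet}&0&1&1&3\\
{\bullet}\star({\bullet}{\bullet})&0&0&1&3\\
\1\star({\bullet}{\bullet}{\bullet})&0&0&0&1
\end{array}
\]
where each column label is the corresponding row label with $\circ$ in place of
$\star$.

For general $d$, take the tip of ${\bullet_i}{\bullet_j}$ to be a node with the
largest label. The primes with at most three nodes, and trees which can replace
them, are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Prime & Labels & Tree\\
\midrule
$\bullet_i$ & any $i$ & $\bullet_i$\\
${\bullet_i}{\bullet_j}$ & $i\leq j$ & $[\bullet_i]_j$\\
$[\bullet_l]_i\,{\bullet_j}$ & $i<j$, any $l$ & $[[\bullet_l]_i]_j$\\
${\bullet_l}{\bullet_j}{\bullet_i}$ & $l\leq j\leq i$ & $[[\bullet_l]_i]_j$\\
\bottomrule
\end{tabular}
\end{center}
There are as many trees as primes in each degree, so we only have to check that the
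trees span $Q_n$. The product ${\bullet_i}\star{\bullet_j}$ shows that
${\bullet_i}{\bullet_j}$ is a multiple of $[\bullet_i]_j$ in $Q_2$. For all labels,
\[
[\bullet_l]_i\star{\bullet_j}=[\bullet_l]_i\,{\bullet_j}+[[\bullet_l]_i]_j\;,
\]
which deals with the third row. Finally,
${\bullet_l}\star({\bullet_j}{\bullet_i})$ is a combination of
${\bullet_l}{\bullet_j}{\bullet_i}$, $[\bullet_l]_i\,{\bullet_j}$ and
$[\bullet_l]_j\,{\bullet_i}$ with positive coefficients. In $Q_3$, a prime from the
last row is therefore a combination of $[[\bullet_l]_i]_j$ and
$[[\bullet_l]_j]_i$, and both of these trees are in the table.

The first two rows recover the generators used in~\cite[Sec.~6]{BC19} for It\^o
lifts of semi-martingales. The full table makes Theorem~\ref{thm:main} explicit for
$3\leq p<4$, where
\[
k=\frac{d(d+3)}2+d\binom d2+\binom{d+2}3\;.
\]

\appendix

\section{Symbolic index}

\begin{center}
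\renewcommand{\arraystretch}{1.1}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$\HH$, $\HH^*$, $\HH^N$ & GL algebra, its completion and its truncation & \ref{sec:prelim}\\
$\star$, $\delta$ & GL product and coproduct & \ref{sec:prelim}\\
$\GG^*$, $\GG^N$ & Butcher group and its truncation & \ref{sec:prelim}\\
$\prof(\sigma)$ & Numbers of nodes of $\sigma$ at each depth & \ref{sec:free}\\
$\sigma\circ\beta$ & Grafting of $\sigma$ onto the tip of $\beta$ & \ref{sec:free}\\
$Q_n$ & $\HH^{(n)}$ modulo products of smaller forests & \ref{sec:free}\\
$\tau_R$, $e_R$, $\|R\|$ & GL monomial, tensor and weight of a word & \ref{sec:free}\\
$B_k$, $\Pi$ & Span of $\tau_1,\ldots,\tau_k$ and their exponents & \ref{sec:Pi}\\
$\Psi$, $\imath$ & The maps $\tau_R\mapsto e_R$ and $e_R\mapsto\tau_R$ & \ref{sec:iso}\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{BFT23}

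\bibitem[BC19]{BC19}
H.~Boedihardjo and I.~Chevyrev.
An isomorphism between branched and geometric rough paths.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019), 1131--1148.
arXiv:1712.01965.

\bibitem[BFT23]{BFT23}
C.~Bellingeri, E.~Ferrucci, and N.~Tapia.
Branched It\^o formula and natural It\^o--Stratonovich isomorphism.
arXiv:2312.04523 (2023).

\bibitem[BK00]{BK00}
D.~J. Broadhurst and D.~Kreimer.
Towards cohomology of renormalization: bigrading the combinatorial Hopf algebra of
rooted trees.
\emph{Comm. Math. Phys.} \textbf{215} (2000), 217--236.

\bibitem[BL10]{BL10}
N.~Bergeron and M.~Livernet.
A combinatorial basis for the free Lie algebra of the labelled rooted trees.
\emph{J. Lie Theory} \textbf{20} (2010), 3--15. arXiv:0707.4460.

\bibitem[Cha10]{Cha10}
F.~Chapoton.
Free pre-Lie algebras are free as Lie algebras.
\emph{Canad. Math. Bull.} \textbf{53} (2010), 425--437. arXiv:0704.2153.

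\bibitem[CK98]{CK98}
A.~Connes and D.~Kreimer.
Hopf algebras, renormalization and noncommutative geometry.
\emph{Comm. Math. Phys.} \textbf{199} (1998), 203--242.

\bibitem[Dot09]{Dot13}
V.~Dotsenko.
Freeness theorems for operads via Gr\"obner bases.
arXiv:0907.4958 (2009).

\bibitem[Foi02]{Foi02}
L.~Foissy.
Finite-dimensional comodules over the Hopf algebra of rooted trees.
\emph{J. Algebra} \textbf{255} (2002), 89--120. arXiv:math/0105210.

\bibitem[GL89]{GL89}
R.~Grossman and R.~G. Larson.
Hopf-algebraic structure of families of trees.
\emph{J. Algebra} \textbf{126} (1989), 184--210.

\bibitem[Gub10]{Gub10}
M.~Gubinelli.
Ramification of rough paths.
\emph{J. Differential Equations} \textbf{248} (2010), 693--721.

\bibitem[Gyu16]{Gyu16}
L.~G. Gyurk\'o.
Differential equations driven by $\Pi$-rough paths.
\emph{Proc. Edinb. Math. Soc. (2)} \textbf{59} (2016), 741--758.

\bibitem[HK15]{HK15}
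M.~Hairer and D.~Kelly.
Geometric versus non-geometric rough paths.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} (2015), 207--251.

\bibitem[Hof03]{Hof03}
M.~E. Hoffman.
Combinatorics of rooted trees and Hopf algebras.
\emph{Trans. Amer. Math. Soc.} \textbf{355} (2003), 3795--3811.

\bibitem[LR02]{LR02}
J.-L. Loday and M.~O. Ronco.
Order structure on the algebra of permutations and of planar binary trees.
\emph{J. Algebraic Combin.} \textbf{15} (2002), 253--270.

\bibitem[LV06]{LV06}
A.~Lejay and N.~Victoir.
On $(p,q)$-rough paths.
\emph{J. Differential Equations} \textbf{225} (2006), 103--133.

\bibitem[Lyo98]{Lyons98}
T.~J. Lyons.
Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana} \textbf{14} (1998), 215--310.

\bibitem[Reu93]{Reu93}
C.~Reutenauer.
\emph{Free Lie algebras}.
Oxford University Press, 1993.

\end{thebibliography}

\end{document}
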